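\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gc}{\operatorname{Gc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\Ct}{\mathtt{C}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}

\begin{document}

\title[Homomorphisms into hook Specht modules]
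{A short proof of Loubert's theorem on homomorphisms into hook Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loubert's classification of the homomorphisms from a
Specht module to a hook Specht module, for KLR algebras of type $A^{(1)}_{e-1}$,
$e\geq 3$, over any commutative ring. Such a homomorphism is the same thing as an
equivariant linear functional on its source, and only one coordinate function can
occur, up to scalars. No table of the KLR action on the hook module and no braid
diagram calculations are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $e\geq3$ an integer. By a theorem of Brundan and Kleshchev
\cite{BK}, a Hecke algebra of $\Si_d$ over $F$ with quantum characteristic $e$ is a
quotient of the KLR algebra $R_d$ of type $A^{(1)}_{e-1}$. Its Specht modules $S^\mu$
were graded in \cite{BKW}, and Kleshchev, Mathas and Ram \cite{KMR} presented $S^\mu$
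as a cyclic $R_d$-module with a generator $z^\mu$ of weight $\bi^\mu$. From this
presentation Loubert \cite{Lo} determined $\Hom_{R_d}(S^\mu,S^\la)$ for every hook
$\la=(d-k,1^k)$. Our aim is to prove his theorem more simply.

The statement needs three pieces of notation. Let
$\ba=(a_1,\dots,a_n)\in\Z_{>0}^n$. We say that a partition $\mu$ of $d$ is
\emph{of type $\ba$} if one of the following holds for some $0\leq m<e$:
\begin{enumerate}
\item $1\leq n\leq k+1$ and $\mu=(a_1e,\dots,a_{n-1}e,\,a_ne-m,\,1^{k-n+1})$;
\item $1\leq n\leq k$, $e\mid d$ and $\mu=(a_1e,\dots,a_{n-1}e,\,a_ne-m,\,1^{k-n+2})$;
\item $n>k+1$ and
$\mu=(a_1e,\dots,a_ke,\,a_{k+1}e-1,\dots,a_{n-1}e-1,\,a_ne-1-m)$.
\end{enumerate}
The \emph{Garnir content} of $\ba$ is
\[
\Gc(\ba)=\gcd\Big\{\binom{a_x}{j}\ \Big|\ 1\leq x<n,\ 1\leq j<a_{x+1}\Big\},
\qquad \gcd\emptyset=0 .
\]
Finally, if $\bi^\mu$ is a weight of $S^\la$, then $[\si_\mu]$ denotes the standard
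basis vector of largest degree in that weight space. It is unique by
Lemma~\ref{LTop}.

\vspace{2mm}
\noindent{\bf Main Theorem} (Loubert){\bf.}
{\em Let $\mu$ be a partition of $d$ and $\la=(d-k,1^k)$. If $\mu$ is of type $\ba$ for
some $\ba$ with $\Gc(\ba)=0$ in $F$, then $\Hom_{R_d}(S^\mu,S^\la)$ is one-dimensional,
spanned by a map with $z^\mu\mapsto[\si_\mu]$. Otherwise it is zero.}
\vspace{2mm}

We prove the stronger form \cite[Theorem 5.1]{Lo}, in which $F$ is replaced by any
commutative ring. For symmetric groups the case $k=0$ is due to James
\cite[Theorem 24.4]{J}. Loubert's proof computes the action of every KLR generator on
every basis vector of $S^\la$, and then evaluates the Garnir elements of $\mu$ on
$[\si_\mu]$ case by case with braid diagrams. Hudak \cite{H} (for $e=2$) and Forsberg
Conde and Hudak \cite{FH} (in type $C$) also begin by computing the action on the hook.
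Maliakas and Stergiopoulou \cite{MS} treat Weyl modules for $GL_n$ by solving a linear
system, which gives another proof of the classification for symmetric groups.

We work in the source instead of the target. Let $B$ be the subalgebra obtained by
omitting the generator $\psi_{k+1}$. A homomorphism $S^\mu\to S^\la$ amounts to a
$B$-homomorphism from $S^\mu$ to a module of rank one. Such a map kills every standard
basis vector except one, whose tableau has $1,\dots,k+1$ in its first column. The weight
of that vector gives the list (i)--(iii). We then only have to straighten the skew diagram
$\mu/(1^{k+1})$. A Garnir relation of this diagram imposes no condition, by weight, unless
its belt consists of whole bricks, and in that case it contributes its constant term, a
binomial coefficient.

Several ideas here come from earlier work. The passage to functionals is the hook case of
the duality between row and column Specht modules \cite[Theorem 7.25]{KMR}. The quotient
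$S^\mu/U_\mu$ below is the top layer of the filtration by skew Specht modules due to
Muth \cite{Mu} and, classically, to James and Peel \cite{JP}. Lemma~\ref{LSlide} is a piece
of the Mackey filtration of \cite{KL}. When $\mu$ has $k+1$ rows our reduction is a form of
column removal, for which see \cite{FS,Ku}. That the binomial coefficients arise by counting
brick permutations was seen by Loubert, and Lemma~\ref{LTop} is a version of his result on
shuffles \cite[\S2.5]{Lo}. We prove what we use of all of these. Apart from standard facts
on $\Si_d$, we quote only the rewriting rules for $R_d$ (Lemma~\ref{LRewrite}) and the
standard basis theorem (Theorem~\ref{TBasis}).

Section 2 contains the combinatorics. Section 3 recalls KLR algebras and Specht modules
and sets up the restriction to $B$. Section 4 converts homomorphisms into functionals,
Section 5 classifies the functionals, and Section 6 gives two examples.

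\section{Preliminaries}

Throughout we fix $e\geq3$, integers $d>k\geq0$ and a commutative ring $\OO$. Put
$I=\Z/e\Z$, $\la=(d-k,1^k)$ and $[1,t]=\{1,\dots,t\}$.

\subsection{Permutations}
Write $s_t=(t,t+1)\in\Si_d$, $\ell$ for the length and $\leq$ for the Bruhat order; see
\cite[Chapters 2 and 3]{BB} for the facts recalled here. An \emph{ideal} of $\Si_d$ is a
subset closed downwards under $\leq$. We say that $w$ \emph{ends in} $u$ if $w=w'u$ with
$\ell(w)=\ell(w')+\ell(u)$. This holds if and only if $w$ reverses every pair $r<s$ that
$u$ reverses.

The letters $X,Y$ denote $(k+1)$-element subsets of $[1,d]$. Write $Y\leq X$ if
$|Y\cap[1,t]|\geq|X\cap[1,t]|$ for all $t$; equivalently, if for each $j$ the $j$th
element of $Y$ is at most the $j$th element of $X$. Let $P=\Si_{k+1}\times\Si_{d-k-1}$ and
$X(w)=w^{-1}[1,k+1]$. The map $w\mapsto X(w)$ is order preserving, and its fibres are the
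cosets $Pw$. The fibre over $X$ has a unique shortest element $w_X$, which is increasing on
$X$ and on the complement of $X$. It is fully commutative, and
$\ell(uw_X)=\ell(u)+\ell(w_X)$ for $u\in P$. Thus
\[
\Omega(X):=\{w\in\Si_d\mid X(w)<X\}
\]
is an ideal, $P\,\Omega(X)=\Omega(X)$, and $\Omega(X)$ contains every $w<w_X$.

\begin{Lemma}\label{LOmega}
If $t+1\notin X$, then $\Omega(X)\cup\Omega(X)s_t\subseteq\Omega(s_tX)$.
\end{Lemma}

\begin{proof}
Let $Y<X$. Since $X\leq s_tX$, we have $Y<s_tX$. For $s_tY<s_tX$ only the inequality at
$t$ needs checking, and
$|s_tY\cap[1,t]|\geq|Y\cap[1,t-1]|\geq|X\cap[1,t-1]|=|s_tX\cap[1,t]|$.
\end{proof}

\subsection{Tableaux}
We identify a partition $\mu$ of $d$ with its set of nodes $(x,y)$, $1\leq y\leq\mu_x$.
The residue of a node is $\res(x,y)=y-x\in I$. The \emph{reading order} runs from left to
right along successive rows, starting at the top. Let $\T^\mu$ be the tableau containing
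$1,\dots,d$ in reading order. For a $\mu$-tableau $\T$, define $w^\T\in\Si_d$ by
$\T=w^\T\T^\mu$, and let $\bi(\T)\in I^d$ list the residues of the nodes containing
$1,\dots,d$. Put $\bi^\mu=\bi(\T^\mu)$. A filling is \emph{standard} if it increases along
rows and down columns.

Let $\theta$ be a partition or a skew diagram. A node $A=(x,y)\in\theta$ is a
\emph{Garnir node} of $\theta$ if $(x+1,y)\in\theta$. Its \emph{belt} in $\theta$ has an
upper part $\{(x,y')\in\theta\mid y'\geq y\}$ and a lower part
$\{(x+1,y')\in\theta\mid y'\leq y\}$. We always denote their sizes by $p$ and $q$. Fill
$\theta$ with consecutive integers in reading order. The two parts then contain adjacent
intervals, and we let $u^\theta_A$ be the permutation which moves these intervals past
each other, preserving the order within each.

\begin{Lemma}\label{LEnds}
If a permutation $w$ of the entries makes this filling nonstandard, then $w$ ends in some
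$s_t$ with $t,t+1$ in the same row, or in some $u^\theta_A$.
\end{Lemma}

\begin{proof}
If some row of the new filling is not increasing, the first alternative holds. Otherwise
the entry at some node $A$ exceeds the entry below it. Then every entry in the upper part
of the belt of $A$ exceeds every entry in the lower part, so $w$ ends in $u_A^\theta$.
\end{proof}

\section{KLR algebras and their Specht modules}

\subsection{KLR algebras}
Let $R=R_d$ be the KLR algebra \cite{KL,R} of type $A^{(1)}_{e-1}$ over $\OO$, that is,
the direct sum of the algebras $R_\alpha$ of \cite[\S3.1]{KMR} with $\alpha$ of height
$d$. It is generated by orthogonal idempotents $e(\bi)$, $\bi\in I^d$, with sum $1$, and
elements $y_1,\dots,y_d,\psi_1,\dots,\psi_{d-1}$. A vector fixed by $e(\bi)$ has
\emph{weight} $\bi$. The $y_r$ preserve weights, and $\psi_t$ changes weight $\bi$ to
$s_t\bi$. The algebra is graded, with $\deg y_r=2$, and $\deg\psi_te(\bi)=-2$ if
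$i_t=i_{t+1}$. It has an anti-involution $\tau$ fixing the generators.

A choice of reduced word for $w\in\Si_d$ defines $\psi_w\in R$. The choice is immaterial if
$w$ is fully commutative. We abbreviate $\psi_X=\psi_{w_X}$, and make our choices so that
\begin{equation}\label{EChoice}
\psi_{uw_X}=\psi_u\psi_X\qquad(u\in P).
\end{equation}
Below, $y^{\bm}$ stands for a monomial in $y_1,\dots,y_d$. The following rules are
\cite[Lemma 2.4 and Proposition 2.5]{BKW}; see also \cite[\S3.2]{Mu}.

\begin{Lemma}\label{LRewrite}
For any choice of reduced words, the following hold.
\begin{enumerate}
\item A product of generators whose $\psi$-factors are $\psi_{t_1},\dots,\psi_{t_l}$, in
this order, is a linear combination of elements $\psi_uy^{\bm}e(\bi)$ with $u$ represented
by a subword of $s_{t_1}\cdots s_{t_l}$.
\item If $w=s_{t_1}\cdots s_{t_l}$ is reduced, then $\psi_{t_1}\cdots\psi_{t_l}-\psi_w$ is
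a linear combination of elements $\psi_uy^{\bm}e(\bi)$ with $u<w$ and $\ell(u)\leq l-3$.
\end{enumerate}
\end{Lemma}

For an ideal $\Omega$, let $R_\Omega$ be the span of the $\psi_uy^{\bm}e(\bi)$ with
$u\in\Omega$. We write $R_{<w}$ when $\Omega=\{u\mid u<w\}$, and $R(X)$ when
$\Omega=\Omega(X)$. Put $B=R_P$. This is the subalgebra generated by all the generators
other than $\psi_{k+1}$.

\begin{Lemma}\label{LSlide}
We have $B\,R(X)\subseteq R(X)$. Moreover:
\begin{enumerate}
\item if $t+1\notin X$, then $R(X)\psi_t\subseteq R(s_tX)$;
\item if $t\in X$ and $t+1\notin X$, then $\psi_X\psi_t=\psi_{s_tX}$;
\item if $t,t+1\notin X$, then $\psi_X\psi_t\equiv\psi_{w_X(t)}\psi_X$ modulo $R(X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion and (i) follow from Lemma~\ref{LRewrite}(i), using
$P\,\Omega(X)=\Omega(X)$ and Lemma~\ref{LOmega}. In (ii), $w_Xs_t=w_{s_tX}$ is a reduced
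product. In (iii), the two sides come from reduced words for
$w_Xs_t=s_{w_X(t)}w_X\in Pw_X$. By Lemma~\ref{LRewrite}(ii) their difference involves only
permutations $u$ with $X(u)\leq X$ and $\ell(u)<\ell(w_X)$, and these lie in $\Omega(X)$.
\end{proof}

\subsection{Specht modules}\label{SSSpecht}
We recall the construction of \cite[\S5]{KMR}. Let $A$ be a Garnir node of $\mu$. Cut the
upper part of its belt from the left, and the lower part from the right, into as many
\emph{bricks} of $e$ adjacent nodes as possible. This gives
$l=\lfloor p/e\rfloor+\lfloor q/e\rfloor$ bricks. The tableau $\T^A$ is obtained from
$\T^\mu$ by rewriting the entries of the belt in the following order, each group from left
to right: the unused lower nodes, the upper bricks, the lower bricks, the unused upper
nodes.

Let $\rho_1,\dots,\rho_{l-1}\in\Si_d$ exchange the entries of consecutive bricks of $\T^A$.
They generate a copy of $\Si_l$. Let $\D^A$ be the set of shortest left coset
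representatives of $\Si_{\lfloor p/e\rfloor}\times\Si_{\lfloor q/e\rfloor}$ in this group.
Taking one reduced word in the $\rho_i$ for each element of $\D^A$, put
\[
\beta^A=\sum_{\rho_{i_1}\cdots\rho_{i_s}\in\D^A}
(\psi_{\rho_{i_1}}+1)\cdots(\psi_{\rho_{i_s}}+1),
\qquad g^A=\beta^A\,\psi_{w^{\T^A}} .
\]
The \emph{Specht module} $S^\mu$ is generated by a homogeneous vector $z^\mu$ of weight
$\bi^\mu$, subject to being killed by all $y_r$, by all $\psi_t$ with $t,t+1$ in the same
row of $\T^\mu$, and by all $g^A$. (The idempotents that appear in $g^A$ in \cite{KMR} do
not affect $g^Az^\mu$, so we omit them.)

Expand $\beta^A$ as a sum of words in the $\psi_t$. Its constant term is $|\D^A|$. Its
longest word occurs once, and is a reduced word for the permutation moving the upper bricks
past the lower bricks. Up to commuting letters, all the other words are proper subwords of
this one. The permutation $w^{\T^A}$ reverses exactly the remaining pairs consisting of an
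upper and a lower node. Hence
\begin{equation}\label{ELead}
g^A\in\psi_u+R_{<u},\qquad\text{where } u=u^\mu_A .
\end{equation}

\begin{Theorem}[{\cite[Corollary 6.24]{KMR}}]\label{TBasis}
The vectors $v^\T=\psi_{w^\T}z^\mu$, for $\T$ a standard $\mu$-tableau, form a homogeneous
$\OO$-basis of $S^\mu$. The weight of $v^\T$ is $\bi(\T)$.
\end{Theorem}

\begin{Lemma}\label{LStraight}
For any ideal $\Omega$, the space $R_\Omega z^\mu$ is spanned by the basis vectors $v^\T$
with $w^\T\in\Omega$.
\end{Lemma}

\begin{proof}
It is spanned by the $\psi_wz^\mu$ with $w\in\Omega$. If $w\T^\mu$ is not standard, then
$\psi_wz^\mu\in R_{<w}z^\mu$ by Lemmas~\ref{LEnds} and~\ref{LRewrite}, \eqref{ELead} and
the relations on $z^\mu$. Now induct on $\ell(w)$.
\end{proof}

If $\mu$ has at least $k+1$ rows, define
\begin{gather*}
X_\mu=\{\T^\mu(x,1)\mid x\leq k+1\},\qquad \Ct_\mu=w_{X_\mu}\T^\mu,\\
c_\mu=\psi_{X_\mu}z^\mu,\qquad U_\mu=R(X_\mu)z^\mu .
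\end{gather*}
The standard tableau $\Ct_\mu$ has $1,\dots,k+1$ in its first column and the other entries
in reading order, and $c_\mu$ is its basis vector.

\begin{Corollary}\label{CU}
$U_\mu$ is a $B$-submodule of $S^\mu$. It is spanned by those basis vectors $v^\T$ for
which $1,\dots,k+1$ do not all lie in the first column of $\T$. The other basis vectors are
the $\psi_uc_\mu$ with $u\in P$ and $u\Ct_\mu$ standard.
\end{Corollary}

\begin{proof}
In a standard tableau $\T$ the entries $1,\dots,k+1$ occupy a Young diagram, whose $j$th
node in reading order comes no later than $(j,1)$. So $X(w^\T)\leq X_\mu$, with equality
exactly when that diagram is a column. Apply Lemmas~\ref{LSlide} and~\ref{LStraight} and
\eqref{EChoice}.
\end{proof}

\section{Hook Specht modules}

The only standard $\la$-tableau with $1,\dots,k+1$ in its first column is $\Ct_\la$. Its
residue sequence is
\[
\bj=(0,-1,\dots,-k,\ 1,2,\dots,d-k-1).
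\]
By Corollary~\ref{CU}, $S^\la=\OO c_\la\oplus U_\la$, and $B$ acts on $S^\la/U_\la$ through
an algebra homomorphism $\chi:B\to\OO$. Comparing degrees and weights gives
\[
\chi(e(\bi))=\delta_{\bi,\bj},\qquad\chi(y_r)=0,\qquad\chi(\psi_t)=0\quad(t\neq k+1).
\]
Call an $\OO$-linear map $f:S^\mu\to\OO$ \emph{equivariant} if $f(bv)=\chi(b)f(v)$ for all
$b\in B$ and $v\in S^\mu$. The map $\pi:S^\la\to\OO$ giving the coefficient of $c_\la$ is an
example.

For $X\ni1$, let $\T_X$ be the standard $\la$-tableau with first column $X$, and let $v_X$
be its basis vector. We have $w_X\T_X=\Ct_\la$, and the product $w_Xw^{\T_X}=w^{\Ct_\la}$ is
reduced, since each pair of an arm node and a leg node is reversed by just one of the two
factors. Therefore
\begin{equation}\label{ETri}
\pi(\psi_Xv_X)=1,\qquad
\pi(\psi_Yv_X)=0\quad\text{if $Y\neq X$ and $\ell(w_Y)\leq\ell(w_X)$}.
\end{equation}
Indeed, in the second case no subword of the word for $w_Yw^{\T_X}$ represents an element
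$\geq w^{\Ct_\la}$, so Lemmas~\ref{LRewrite}(i) and~\ref{LStraight} apply.

\begin{Proposition}\label{PDual}
For every partition $\mu$ of $d$, the map $\varphi\mapsto\pi\circ\varphi$ is an isomorphism
from $\Hom_R(S^\mu,S^\la)$ to the $\OO$-module of equivariant functionals on $S^\mu$.
\end{Proposition}

\begin{proof}
Make $M^*=\Hom_\OO(M,\OO)$ into an $R$-module using $\tau$. A functional $f$ is then
equivariant exactly when $bf=\chi(b)f$ for all $b\in B$. Let $Q$ be the $R$-module generated
by a vector $\xi$ subject to
\[
b\xi=\chi(b)\xi\quad(b\in B),\qquad e(\bi)R\xi=0\quad(i_1\neq0).
\]
All weights of $S^\mu$ begin with $0$. So evaluation at $\xi$ identifies
$\Hom_R(Q,(S^\mu)^*)$ with the equivariant functionals on $S^\mu$. In particular there is a
homomorphism $Q\to(S^\la)^*$ with $\xi\mapsto\pi$.

Since $R=\sum_Y\tau(\psi_Y)B$, the vectors $\tau(\psi_Y)\xi$ span $Q$. Those with $1\notin Y$
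vanish, because their weights begin with $1$. By \eqref{ETri} the others are sent to a basis
of $(S^\la)^*$. Hence $Q\cong(S^\la)^*$. As Specht modules are free of finite rank over
$\OO$, we have $\Hom_R(S^\mu,S^\la)\cong\Hom_R((S^\la)^*,(S^\mu)^*)$, and the result follows.
\end{proof}

The next lemma is needed only to name the image of $z^\mu$.

\begin{Lemma}\label{LTop}
Each nonzero weight space $e(\bi)S^\la$ contains a unique basis vector $v_X$ of largest
degree. It is the one for which there is no $r$ with $r\in X$, $r+1\notin X$ and
$i_r=i_{r+1}$.
\end{Lemma}

\begin{proof}
If there is such an $r$, then $r>1$ and $v_X=\psi_rv_{s_rX}$, so $v_{s_rX}$ has the same
weight and its degree is larger by $2$. Thus a basis vector $v_X$ of largest degree has the
stated property.

Conversely, let $X$ have this property, and let $\T_Y\neq\T_X$ also have residue sequence
$\bi$. Suppose that $1,\dots,r-1$ occupy the same set of nodes in both tableaux, but that
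$r$ lies in the arm of one and in the leg of the other. The former tableau shows that
$i_{r+1}\in\{i_r+1,i_r\}$, and the latter that $i_{r+1}\in\{i_r,i_r-1\}$. As $e\geq3$, we get
$i_{r+1}=i_r$, and $1,\dots,r+1$ again occupy the same set of nodes in both. So $\T_Y$ is
obtained from $\T_X$ by disjoint transpositions $s_r$ with $i_r=i_{r+1}$, each exchanging an
arm entry with a leg entry. By the property of $X$, each has $r\notin X$ and $r+1\in X$, and
so lowers the degree by $2$.
\end{proof}

\section{Homomorphisms into a hook}

Let $\mu$ be a partition of $d$ with $N$ rows. The Main Theorem is the case $\OO=F$ of the
following result.

\begin{Theorem}\label{TMain}
If $\mu$ is of type $\ba$, then the homomorphisms $S^\mu\to S^\la$ are exactly the maps
$z^\mu\mapsto\ga[\si_\mu]$ with $\ga\in\Ann_\OO(\Gc(\ba))$. If $\mu$ is not of type $\ba$
for any $\ba$, then $\Hom_R(S^\mu,S^\la)=0$.
\end{Theorem}

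By Proposition~\ref{PDual}, we have to find the equivariant functionals on $S^\mu$. Call
$\mu$ \emph{admissible} if $N\geq k+1$ and $\bi(\Ct_\mu)=\bj$.

\begin{Lemma}\label{LUnique}
If $f$ is equivariant and $f(v^\T)\neq0$ for a standard $\mu$-tableau $\T$, then $\mu$ is
admissible and $\T=\Ct_\mu$.
\end{Lemma}

\begin{proof}
Write $v^\T=\psi_u\psi_Xz^\mu$ with $u\in P$. Equivariance forces $\bi(\T)=\bj$ and $u=1$.
Thus $1,\dots,k+1$ appear in $\T$ in reading order, and so do $k+2,\dots,d$. If the node
$(1,2)$ contained one of $1,\dots,k+1$, it would contain $2$, and then $1=j_2=-1$ in $I$,
which is false. So $1,\dots,k+1$ lie in the first column.
\end{proof}

When $N\geq k+1$, let $\theta=\mu/(1^{k+1})$, filled as in $\Ct_\mu$. Then $\mu$ is admissible
if and only if the residues of $\theta$ in reading order are $1,2,3,\dots$. Call a Garnir
node of $\theta$ \emph{critical} if $e$ divides the size $p$ of the upper part of its belt.

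\begin{Lemma}\label{LShapes}
The partition $\mu$ is admissible if and only if it is of type $\ba$ for some $\ba$. If $\mu$
is of type $\ba=(a_1,\dots,a_n)$, then the critical nodes are indexed by the pairs $(x,j)$
with $1\leq x<n$ and $1\leq j<a_{x+1}$. The node indexed by $(x,j)$ lies in row $x$, and its
belt in $\theta$ has $p=(a_x-j)e$ and $q=je$.
\end{Lemma}

\begin{proof}
Both conditions imply $N\geq k+1$, so assume this. A nonempty row $x$ of $\theta$ ends with
residue $\mu_x-x$. It begins with residue $2-x$ if $x\leq k+1$, and with $1-x$ otherwise. So
if rows $x$ and $x+1$ are both nonempty, their residues run on consecutively exactly when
\begin{equation}\label{ECong}
\mu_x\equiv\begin{cases}0&\text{if }x\leq k,\\-1&\text{if }x>k\end{cases}\pmod e .
\end{equation}
If $\mu_{k+1}>1$, then all $N$ rows are nonempty, and $\mu$ is admissible if and only if
\eqref{ECong} holds for all $x<N$. This gives form (i) or (iii) of the introduction, with
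$n=N$.

If $\mu_{k+1}=1$, let $n'$ be the number of parts greater than $1$. Then $\theta$ consists of
its first $n'$ rows and the nodes $(x,1)$ with $k+1<x\leq N$. Residues decrease along these
last nodes, so admissibility allows at most one of them, and its residue $-k-1$ must be
$d-k-1$. Thus $\mu$ is admissible if and only if \eqref{ECong} holds for all $x<n'$, and
either $N=k+1$, or $N=k+2$ and $e\mid d$. This gives form (i) or (ii) with $n=\max(n',1)$.
(In the second case $k\geq1$, as otherwise $d=2$.) Conversely, each partition of the form
(i), (ii) or (iii) meets one of these two criteria.

Now let $\mu$ be of type $\ba$. The residues along the belt of a Garnir node $A$ of $\theta$
are consecutive, from $\res A$ to $\res A-1$. Hence $e\mid p+q$, and $A$ is critical if and
only if $e\mid q$. Let $\theta_x$ be the length of row $x$ of $\theta$. The critical nodes in
row $x$ therefore correspond to the values $q=je$ with
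$1\leq j\leq\lfloor\theta_{x+1}/e\rfloor$. In all three forms, $\lfloor\theta_{x+1}/e\rfloor$
is $a_{x+1}-1$ for $x<n$ and $0$ for $x\geq n$. Finally, $p+q$ equals $\mu_x$ if $x\leq k$
and $\mu_x+1$ if $x>k$, and for $x<n$ this is $a_xe$.
\end{proof}

For $u\in P$, say that $b\in B$ has \emph{leading term} $\psi_u$ if $b-\psi_u$ is a linear
combination of elements $\psi_{u'}y^{\bm}e(\bi)$ with $u'\in P$ and $\ell(u')<\ell(u)$.

\begin{Lemma}\label{LGarnir}
Let $\mu$ be of type $\ba$, and let $A$ be the critical node indexed by $(x,j)$. There is an
element $h\in B$ with leading term $\psi_{u^\theta_A}$ such that $hc_\mu\in U_\mu$ and
$\chi(h)=\binom{a_x}{j}$.
\end{Lemma}

\begin{proof}
The belt of $A$ in $\mu$ is its belt in $\theta$, together with the node $(x+1,1)$ if
$x\leq k$. So the bricks fill the belt in $\theta$ exactly, and $|\D^A|=\binom{a_x}{j}$. Let
$K$ be the interval of entries of $\T^A$ in the bricks, and let $X$ be the set of entries of
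$\T^A$ outside $\theta$. These sets are disjoint. Put $\psi=\psi_{w^{\T^A}}$. We claim that
\begin{equation}\label{EMove}
\psi_X\psi=\psi_{X_\mu},\qquad R(X)\psi\subseteq R(X_\mu).
\end{equation}
If $x>k$, then $\psi=1$ and $X=X_\mu$. If $x\leq k$, put $r=\T^\mu(A)$. Then
$\psi=\psi_r\psi_{r+1}\cdots\psi_{r+p-1}$, the numbers $r+1,\dots,r+p$ lie outside $X$, and
$X_\mu$ is obtained from $X$ by replacing $r$ with $r+p$. So \eqref{EMove} follows from $p$
applications of Lemma~\ref{LSlide}(i) and (ii).

The element $\beta^A$ involves only the $\psi_t$ with $t,t+1\in K$. Let $h\in B$ be obtained
from it by replacing each $\psi_t$ with $\psi_{w_X(t)}$. Since $w_X\T^A=\Ct_\mu$, the
permutation $w_X$ translates $K$ onto the entries of $\Ct_\mu$ in the belt of $A$ in $\theta$.
The description of $\beta^A$ in \S\ref{SSSpecht} now gives the leading term of $h$ and
$\chi(h)=|\D^A|$. Applying Lemma~\ref{LSlide} one letter at a time, we get
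$h\psi_X\equiv\psi_X\beta^A$ modulo $R(X)$. By \eqref{EMove},
\[
hc_\mu=h\psi_X\psi z^\mu\equiv\psi_X\beta^A\psi z^\mu=\psi_Xg^Az^\mu=0
\pmod{U_\mu}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{PExist}
Let $\mu$ be of type $\ba$, let $\ga\in\OO$, and let $f_\ga:S^\mu\to\OO$ send $c_\mu$ to
$\ga$ and all other basis vectors to $0$. Then $f_\ga$ is equivariant if and only if
$\Gc(\ba)\ga=0$.
\end{Proposition}

\begin{proof}
By Corollary~\ref{CU}, $f_\ga(U_\mu)=0$. If $f_\ga$ is equivariant, then each $h$ of
Lemma~\ref{LGarnir} gives $\binom{a_x}{j}\ga=f_\ga(hc_\mu)=0$. Hence $\Gc(\ba)\ga=0$.

Conversely, assume $\Gc(\ba)\ga=0$. Since $S^\mu=Bc_\mu+U_\mu$ and $U_\mu$ is $B$-stable, it
is enough to prove
\begin{equation}\label{EGoal}
f_\ga(bc_\mu)=\chi(b)\ga\qquad(b\in B).
\end{equation}
This holds by definition when $b=\psi_u$ with $u\in P$ and $u\Ct_\mu$ standard. It also holds
on the left ideal
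\[
L=\{b\in B\mid bc_\mu\in U_\mu,\ \chi(b)\ga=0\}.
\]
Clearly $L$ contains every $e(\bi)-\delta_{\bi,\bj}$. It contains every $y_r$, because
$y_rc_\mu\in\OO c_\mu+U_\mu$ by Lemma~\ref{LRewrite}(i), and the coefficient of $c_\mu$
vanishes by degree. By induction on length, \eqref{EGoal} will therefore follow from this
claim:

\smallskip
\emph{If $u\in P$ and $u\Ct_\mu$ is not standard, then some element of $L$ has leading term
$\psi_u$.}
\smallskip

If the claim holds for $u$, then it holds for every element of $P$ ending in $u$, as $L$ is
a left ideal. By Lemma~\ref{LEnds} we may thus assume that $u=s_t$ with $t\neq k+1$, or that
$u=u^\theta_A$. If $u=u^\theta_A$ with $A$ critical, we use Lemma~\ref{LGarnir}. In all other
cases $u\bj\neq\bj$. Indeed $j_t\neq j_{t+1}$ for $t\neq k+1$, while $u_A^\theta$ adds $p$ to
the residue in position $\Ct_\mu(A)$. By Lemma~\ref{LStraight} and Corollary~\ref{CU},
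\[
\psi_uc_\mu\equiv\sum_{u'}\kappa_{u'}\psi_{u'}c_\mu\pmod{U_\mu},\qquad\kappa_{u'}\in\OO,
\]
where $u'\in P$ satisfies $\ell(u')<\ell(u)$ and, by weight, $u'\bj=u\bj$. In particular
$u'\neq1$. So $\chi$ kills $\psi_u-\sum\kappa_{u'}\psi_{u'}$, and this element lies in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TMain}]
If $\mu$ has no type, there are no nonzero homomorphisms, by Proposition~\ref{PDual} and
Lemmas~\ref{LUnique} and~\ref{LShapes}. If $\mu$ is of type $\ba$, the same results and
Proposition~\ref{PExist} show that the homomorphisms are the maps $\varphi_\ga$ with
$\pi\circ\varphi_\ga=f_\ga$, for $\ga\in\Ann_\OO(\Gc(\ba))$. It remains to compute
$\varphi_\ga(z^\mu)$ when $\ga\neq0$.

Put $X=X_\mu$. The tableaux $w_X\T_X=\Ct_\la$ and $w_X\T^\mu=\Ct_\mu$ have the same residue
sequence, so $v_X$ has weight $\bi^\mu$. If $r\in X$ and $r<d$, then $r+1$ is immediately to
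the right of $r$ or immediately below it in $\T^\mu$, so their residues differ. Hence
$v_X=[\si_\mu]$ by Lemma~\ref{LTop}. Since $\pi$ and $f_\ga$ are homogeneous and
$\varphi\mapsto\pi\circ\varphi$ is injective, $\varphi_\ga$ is homogeneous. Now
\[
\pi(\psi_X\varphi_\ga(z^\mu))=f_\ga(c_\mu)=\ga\neq0
\qquad\text{and}\qquad\pi(\psi_Xv_X)=1 .
\]
So $\varphi_\ga(z^\mu)$ has the same degree as $v_X$, as well as the same weight. It is a
multiple of $v_X$ by Lemma~\ref{LTop}, and the display shows that it is $\ga v_X$.
\end{proof}

\section{Examples}

\subsection{One row}
Let $k=0$ and $\OO=F$. Lemma~\ref{LShapes} and Proposition~\ref{PExist} say that
$\Hom_R(S^\mu,S^{(d)})\neq0$ if and only if, for every $x<N$, we have $e\mid\mu_x+1$ and
\[
\binom{(\mu_x+1)/e}{j}=0\ \text{ in $F$ for }1\leq j\leq\lfloor\mu_{x+1}/e\rfloor .
\]
When $F$ has characteristic $e$, this is equivalent to James's criterion
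\cite[Theorem 24.4]{J}.

\subsection{A two-row source}
Let $e=3$, $\mu=(6,4)$ and $\la=(9,1)$. Then $X_\mu=\{1,7\}$ and
\[
\Ct_\mu=\begin{array}{cccccc}1&3&4&5&6&7\\2&8&9&10\end{array}.
\]
The residues of $\theta$ are $1,2,0,1,2,0,1,2$, so $\mu$ is admissible. The Garnir nodes
$(1,2)$, $(1,3)$, $(1,4)$ of $\theta$ have $(p,q)=(5,1)$, $(4,2)$, $(3,3)$. Only the last is
critical, and it gives $h=2+\psi_u$ with $u=(5,8)(6,9)(7,10)$. The homomorphisms
$S^\mu\to S^\la$ are therefore the maps $z^\mu\mapsto\ga\,\psi_7\psi_8\psi_9z^\la$ with
$2\ga=0$.

\end{document}
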